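\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Nf}{N_{\mathrm{f}}}
\newcommand{\Ns}{N_{\mathrm{s}}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\one}{\mathbf{1}}

\title{The value of an unlabelled stream under label-shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study binary classification from $n$ labelled examples and a stream of $T$ unlabelled ones. The class-conditional distributions are fixed but arbitrary, and the hidden labels may drift or depend upon one another. Previous regret bounds for non-stationary label-shift use the stream to follow the class probabilities, so their accuracy is limited by what the labelled sample alone can teach. We show that the stream can replace the labels, and we determine the rate of exchange. For a class of VC dimension $d$, separated classes and any stationary ergodic label process which is not i.i.d., the local minimax excess error beyond a burn-in is of order $\sqrt{d/(n+Tv)}+1/\sqrt n$. Here $v>0$ is the variance of the best prediction of one label from noisy copies of all the others. The rate is attained without knowledge of the process. Moreover, $O(\varepsilon^{-2})$ labels suffice for every VC class and all class-conditional distributions if and only if the ergodic label process is not i.i.d. These results follow from finite-sample upper and lower bounds which require no stationarity. When the class probabilities drift persistently, we obtain a policy whose dynamic regret matches the rate known for a learner who sees every label, up to logarithms and an additive $1/\sqrt n$.
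\end{abstract}

\section{Introduction}

A basic question in statistical learning is how much an unlabelled observation is worth in comparison with a labelled one \citep{castelli1996}. When the data are independent and identically distributed (i.i.d.) and their distribution is arbitrary, the worst-case answer is discouraging. Competing to within $\varepsilon$ with the best member of a class of Vapnik--Chervonenkis (VC) dimension $d$ takes of order $d/\varepsilon^2$ labels, even if the covariate distribution is known; see \citet{bendavid2008} and \citet{gopfert2019} for discussion. However, the unlabelled data which reach a deployed classifier are seldom i.i.d. The prevalence of a disease rises and falls, and faults arrive in bursts.

The label-shift model describes such data by letting the class probabilities change whilst the class-conditional distributions stay fixed \citep{saerens2002,lipton2018}. Minimax rates for a single shift were found by \citet{maity2022}. The sequential problem, in which a labelled sample is followed by an unlabelled stream, was introduced by \citet{wu2021}. \citet{bai2022} and \citet{baby2023} bounded the average dynamic regret by $(V/T)^{1/3}$, where $V$ is the total variation of the class probabilities. Our starting point is the work of \citet{reeve2024}, who competes with the Bayes classifier in a non-parametric model and makes both sources of error explicit. One term is the cost of following the class probabilities. The other is the cost of learning the classes from $n$ labels. The second term suffers from the curse of dimensionality, and it does not decrease however long the stream runs. The earlier bounds have the same limitation, either in an error term or in the choice of comparator. \citet{wu2024} report empirical gains from updating the features on the stream.

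There are several reasons to hope for more. Two different mixtures of the classes already carry information about the optimal classifiers \citep{scott2013,lu2019}. Many different mixtures can identify the classes under anchor conditions \citep{roberts2022,fan2026}, and non-stationarity plays a related role in time-contrastive learning \citep{hyvarinen2016}. When each example has two views which are independent given the label, few labels are needed \citep{blum1998,ando2007,balcan2010,lee2021,tosh2021}. Finally, the emission distributions of a hidden Markov model are identifiable \citep{gassiat2016}, and \citet{abraham2023} found the minimax rates for two-state chains close to independence. Each of these results concerns one particular mechanism linking the labels. We ask which label processes make unlabelled data useful, and by how much.

Our answer is that a stream is worth as many labels as the variation in its hidden labels which can be predicted from the surrounding observations. More precisely, we prove the following.

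\begin{itemize}
\item For an arbitrary label sequence, any method of forecasting converts the stream into an effective labelled sample, whose size is the sum of squares that the forecasts explain (Theorem~\ref{thm:upper}). The true labels are needed for just two scalar parameters. There are no assumptions of realisability, smoothness, mixing or anchor points.
\item For an arbitrary label process, even a known one, we give lower bounds in terms of two measures of predictability (Theorem~\ref{thm:lower}). Prediction from the past limits when learning can begin. Prediction from both past and future limits the rate thereafter.
\item For every stationary ergodic label process which is not i.i.d., we identify the local minimax rate as
\[
\sqrt{\frac{d}{n+Tv}}+\frac{1}{\sqrt n},
\]
with multiplicative constants which do not depend upon the process (Theorem~\ref{thm:ergodic}). Among stationary ergodic processes, the i.i.d.\ ones are the only ones for which the number of labels must grow with $d$ (Corollary~\ref{cor:dichotomy}).
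\item For drifting class probabilities, we give an adaptive policy whose dynamic regret falls below the level set by the labelled sample (Theorem~\ref{thm:regret}). Under persistent drift it attains the rate proved by \citet{baby2023} for the \emph{fully supervised} problem, up to logarithms and an additive $1/\sqrt n$.
\end{itemize}

Our results are statistical, and we make no claim of computational efficiency. Unlike \citet{reeve2024}, we do not treat the faster rates available under margin assumptions. Appendix~\ref{app:multi} extends the estimator behind Theorem~\ref{thm:upper} to more than two classes.

\section{Statistical setting}\label{sec:setting}

Let $\Hc$ be a class of measurable classifiers $f:\X\to\{0,1\}$ with VC dimension $d\in\mathbb N$. We take $\Hc$ to be countable in order to avoid questions of measurability. For a finite signed measure $\nu$ on $\X$ we write
\[
\nu(f):=\int f\,d\nu,\qquad \|\nu\|:=\sup_{f\in\Hc}|\nu(f)|.
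\]
There are two unknown distributions $\mu_0,\mu_1$ on $\X$. We put $\Delta:=\mu_1-\mu_0$ and $\mu_u:=\mu_0+u\Delta$ for $u\in[0,1]$. For each $y\in\{0,1\}$ the learner has $2n$ independent draws from $\mu_y$, whose two halves have empirical distributions $\tilde\mu_y$ and $\tilde\mu'_y$. The learner also sees a stream $X_1,\dots,X_T$, but not its labels $Y=(Y_1,\dots,Y_T)$. The two labelled samples and the stream are independent. We write $[T]:=\{1,\dots,T\}$.

\begin{assumption}[Label-shift]\label{ass:shift}
There is a possibly random vector $\bpi=(\pi_t)\in[0,1]^T$ such that, given $\bpi$, the pairs $(X_t,Y_t)$ are independent, $Y_t$ is Bernoulli with mean $\pi_t$, and $X_t$ has conditional distribution $\mu_{Y_t}$.
\end{assumption}

Assumption~\ref{ass:shift} is in force throughout. A deterministic $\bpi$ gives the non-stationary label-shift model. The choice $\bpi=Y$ allows the labels to have any law $Q$ on $\{0,1\}^T$, which is the model studied with full supervision by \citet{ryabko2006}.

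When the class probability at test time is $u$, the test error and the excess error of $f$ are
\[
R_u(f):=u+(1-u)\mu_0(f)-u\mu_1(f),\qquad \mathcal E_u(f):=R_u(f)-\inf_{g\in\Hc}R_u(g).
\]
Our estimates $\hat\mu=(\hat\mu_0,\hat\mu_1)$ will be finitely supported signed measures, and we put $\err(\hat\mu):=\max_y\|\hat\mu_y-\mu_y\|$.

\begin{lemma}\label{lem:plugin}
Let $u,\hat u\in[0,1]$ and let $\hat f$ minimise $(1-\hat u)\hat\mu_0(f)-\hat u\hat\mu_1(f)$ over $\Hc$. Then $\mathcal E_u(\hat f)\le 2\,\err(\hat\mu)+2|\hat u-u|$.
\end{lemma}
\begin{proof}
After adding $\hat u$, the criterion is within $\err(\hat\mu)$ of $R_{\hat u}(f)$, and $|R_{\hat u}(f)-R_u(f)|\le|\hat u-u|$.
\end{proof}

Thus a bound on $\err(\hat\mu)$ controls the excess error for all $u$ at once. Our minimax statements concern problems in which some unknown classifier does better than chance. For $\theta\in(0,1)$ and $u\in[0,1]$ let $a_u:=(1-\theta)/2+\theta u$, so that $a_0+a_1=1$.

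\begin{assumption}[Separation]\label{ass:sep}
Some $g\in\Hc$ satisfies $\mu_0(g)\le a_0$ and $\mu_1(g)\ge a_1$.
\end{assumption}

Let $\mathcal Q$ be a family of label laws. We define $\Mm(\mathcal Q,\theta)$ as the infimum of those $\varepsilon$ with the following property. For each $u\in[0,1]$ there is a data-dependent classifier $\hat f$, not necessarily in $\Hc$, such that $\Prob\{\mathcal E_u(\hat f)\le\varepsilon\}\ge9/10$ for all $Q\in\mathcal Q$ and all $(\mu_0,\mu_1)$ satisfying Assumption~\ref{ass:sep}. We write $\mathrm{dist}(Q,Q')$ for the smallest expected proportion of disagreements in a coupling of $Q$ and $Q'$.

We now define the predictability of a label law $Q$. Let $Z_1,\dots,Z_T$ be \emph{noisy labels}, obtained by flipping each $Y_t$ independently with probability $(1-\theta)/2$. The filter and the leave-one-out smoother are
\[
M^{\mathrm f}_t:=\E(Y_t\mid Z_s,\ s<t),\qquad M^{\mathrm s}_t:=\E(Y_t\mid Z_s,\ s\ne t).
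\]
With $p:=T^{-1}\sum_t\E Y_t$, we set
\[
\Nf(\theta):=\sum_{t=1}^T\E(M^{\mathrm f}_t-p)^2,\qquad \Ns(\theta):=\sum_{t=1}^T\E(M^{\mathrm s}_t-p)^2.
\]
Both vanish for i.i.d.\ labels. For a deterministic $\bpi$, both equal $\sum_t(\pi_t-\bar\pi)^2$, where a bar denotes an average over time. In general $\Nf\le\Ns$, and the ratio can be large. For example, if the labels form independent blocks of length $k\ge2$, each uniform among the strings of even parity, then $\Ns=T\theta^{2(k-1)}/4=k\Nf$.

Throughout, $\delta\in(0,1/2]$ and $L:=\log(2T/\delta)$. The letters $c$ and $C$ denote positive absolute constants which may change between occurrences. We write $C_0$ for the constant in the standard VC inequality (Lemma~\ref{lem:vc}), and we read $x/0$ as $\infty$ for $x>0$.

\section{Methodology}

Given $\bpi$, the distribution of every $X_t$ lies on the line $\{\mu_0+u\Delta:u\in\mathbb R\}$. This suggests the following strategy.\medskip

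\noindent(1) Use the stream to estimate the line.\medskip

\noindent(2) Use the labels to locate $\mu_0$ and $\mu_1$ upon it.\medskip

\noindent(3) Apply the plug-in rule of Lemma~\ref{lem:plugin}.\medskip

Only the first step is high-dimensional. A parametrisation by a point and a direction is also used for hidden Markov models by \citet{abraham2023}, as is a preliminary separating function like the one in Section~\ref{sec:context}.

\subsection{Fitting the line}\label{sec:line}

A \emph{contrast} is a signed measure $\nu_w(f):=\sum_tw_tf(X_t)$ with $\sum_tw_t=0$. For fixed weights, its mean given $\bpi$ is $\langle w,\bpi\rangle\Delta$, so it estimates the direction of the line.

The procedure takes a \emph{base point} $P$, together with a family of contrasts $\nu_i$ and confidence radii $r_i>0$. It selects a pair $(\nu,r)$ which maximises $\|\nu_i\|/r_i$, and then a classifier $\hat g\in\Hc$ with $|\nu(\hat g)|=\|\nu\|$. Put $\hat\nu:=\nu/\nu(\hat g)$, or $\hat\nu:=0$ if $\|\nu\|=0$, and define
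\[
\check\mu_y:=P+\{\tilde\mu_y(\hat g)-P(\hat g)\}\,\hat\nu .
\]
We guard against an uninformative stream by setting $r_\circ:=C_0\sqrt{\{d+\log(1/\delta)\}/n}$ and
\[
\hat\mu_y:=\begin{cases}\check\mu_y&\text{if }\|\check\mu_y-\tilde\mu_y\|\le2r_\circ,\\ \tilde\mu_y&\text{otherwise.}\end{cases}
\]
In the families below $\|\nu_i\|\le T$, and only finitely many distinct pairs have radius below any given level. Hence the maximum is attained. Ties are broken by a fixed enumeration.

\subsection{Contrasts from forecasts}\label{sec:forecast}

Good weights should be correlated with the unknown $\bpi$. We obtain them by forecasting the output of a classifier. A \emph{forecaster} is a sequence $\psi$ of maps $\psi_t:\{0,1\}^{t-1}\to[0,1]$. A \emph{dictionary} is a countable set $\Psi$ of forecasters, with penalties $\ell(\psi)$ such that $\sum_\psi e^{-\ell(\psi)}\le1$. It may be chosen at random, independently of the data and of $\bpi$. For $\psi\in\Psi$ and $g\in\Hc$ let
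\[
F_t:=\psi_t\bigl(g(X_1),\dots,g(X_{t-1})\bigr),\qquad w_t:=F_t-\bar F .
\]
We give the contrast $\nu_w$ the radius
\[
r(\psi,g):=4\sqrt{(1+\|w\|_2^2)\Lambda_\psi},\qquad \Lambda_\psi:=d\log(2T+1)+\ell(\psi)+\log(1/\delta).
\]
The \emph{forecasting estimator} applies Section~\ref{sec:line} to this family, with $P$ the empirical distribution of the stream. Since it searches over $g$, it needs no initial classifier. This matters when $n\ll d$, because the labelled sample may then be too small to provide one.

\subsection{Contrasts from two-sided contexts}\label{sec:context}

The sharp rate requires predictions which also use the future. A \emph{context rule} is a function $\phi:\{0,1\}^J\to[0,1]\cap\mathbb Q$, where $J\subset\mathbb Z\setminus\{0\}$ is finite and non-empty. It maps a binary sequence $(z_t)$, padded with zeros, to the predictions $F_t=\phi((z_{t+s})_{s\in J})$. There are countably many rules, and we fix penalties with $\sum_\phi e^{-\ell(\phi)}\le1$ once and for all. The rules with $\max J<0$ form a dictionary $\Psi_\circ$.

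The \emph{two-stage estimator} first computes the forecasting estimator $\hat\mu^\circ$ from $X_1,\dots,X_{\lfloor T/2\rfloor}$, using $\Psi_\circ$. It then chooses $g_\circ\in\Hc$ to maximise $\min\{\hat\mu^\circ_1(g),1-\hat\mu^\circ_0(g)\}$. Let $I:=\{\lfloor T/2\rfloor+1,\dots,T\}$. Each context rule is applied to $(g_\circ(X_t))_{t\in I}$, and its predictions are centred over $I$ to give weights $w$. The contrast $\nu_w$ receives the radius
\[
r(\phi):=C_0\|w\|_2\sqrt d+(C_0+12)|J|\sqrt{T\{\ell(\phi)+\log(1/\delta)\}}.
\]
Finally, we apply Section~\ref{sec:line} to this family, with $P$ the empirical distribution of $(X_t)_{t\in I}$ and with $\tilde\mu'_y$ in place of $\tilde\mu_y$.

\section{Bounds on the simple regret}

For the weights $w$ generated by $(\psi,g)$, define the \emph{explained variation}
\[
G(\psi,g):=\frac{\langle w,\bpi\rangle^2}{1+\|w\|_2^2}.
\]
Apart from the $1$ in the denominator, this is the explained sum of squares in a linear regression of $\pi_t$ on $F_t$. It is not observed.

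\begin{theorem}\label{thm:upper}
For any dictionary, the forecasting estimator satisfies, with probability at least $1-5\delta$,
\[
\err(\hat\mu)\le C\min\Biggl\{\sqrt{\frac dn},\ \inf_{\psi\in\Psi,\,g\in\Hc}\sqrt{\frac{\Lambda_\psi}{G(\psi,g)}},\ \|\Delta\|+\sqrt{\frac{d+\log(1/\delta)}T}\Biggr\}+C\sqrt{\frac{\log(1/\delta)}n}.
\]
\end{theorem}

Ignoring logarithms and penalties, the error is at most of order $\sqrt{d/(n+G)}+1/\sqrt n$ for the best forecaster and classifier in hindsight. Our next result shows that predictability is also necessary.

\begin{theorem}\label{thm:lower}
Let $\Hc$ be any class with $d\ge3$, let $\theta\in(0,1)$, and let $Q$ be any law on $\{0,1\}^T$.
\begin{enumerate}
\item[(a)] If $\theta^2\{n+\Nf(\theta)\}\le(1-\theta)d/300$, then $\Mm(\{Q\},\theta)\ge\theta(1-\theta)/32$.
\item[(b)] If $0<\varepsilon\le(1-\theta)/4$ and $\varepsilon^2\{n+\Ns(\theta+2\varepsilon)\}\le(1-\theta)d/300$, then $\Mm(\{Q\},\theta)\ge(1-\theta)\varepsilon/51$.
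\item[(c)] There is a law $Q'$ with $\mathrm{dist}(Q,Q')\le1/(\theta\sqrt n)$ and $\Mm(\{Q,Q'\},\theta)\ge(1-\theta)^2/(64\sqrt n)$.
\end{enumerate}
\end{theorem}

Using the filter as a forecaster gives a counterpart to part (a).

\begin{corollary}\label{cor:filter}
Let $Q$ be any label law. Suppose that $N\ge900L/\theta^2$ and that $\sum_t(M_t^{\mathrm f}-\bar M^{\mathrm f})^2\ge N$ with probability at least $1-\delta$. There is a random dictionary, whose law depends only on $(Q,\theta,\delta)$, such that under Assumption~\ref{ass:sep}, with probability at least $1-9\delta$,
\[
\err(\hat\mu)\le C\sqrt{\frac{d}{n+N/L}}+C\sqrt{\frac{\log(1/\delta)}n}.
\]
\end{corollary}

To interpret Corollary~\ref{cor:filter}, suppose that we may take $N$ of order $\Nf(\theta)$, that $\theta$ is bounded away from one and that $\theta^2n$ is large. Then errors below $c\theta$ become attainable when $\theta^2(n+\Nf)$ reaches $d$, up to a factor of order $L$.

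We now turn to our main result. Let $Q$ be the law of a stationary ergodic binary process $(Y_t)_{t\in\mathbb Z}$, extend the noisy labels to all of $\mathbb Z$, and define
\[
v(\theta):=\Var\bigl\{\E(Y_0\mid Z_s,\ s\ne0)\bigr\}.
\]
This function is non-decreasing (Lemma~\ref{lem:degrade}), so it is continuous outside a countable set. Let $\mathcal Q_n$ be the set of laws on $\{0,1\}^T$ within distance $1/(\theta\sqrt n)$ of the law of $(Y_1,\dots,Y_T)$.

\begin{theorem}\label{thm:ergodic}
Suppose that $Q$ is stationary, ergodic and not i.i.d., and that $v$ is continuous at $\theta\in(0,1)$. Then $v(\theta)>0$, and there exists $K_0$, depending only on $(Q,\theta)$, such that the following holds for every class $\Hc$. If $\min\{n,\,d,\,T/(d\log2T)\}\ge K_0$, then
\[
c(1-\theta)^2\Biggl\{\sqrt{\frac d{n+Tv(\theta)}}+\frac1{\sqrt n}\Biggr\}\le\Mm(\mathcal Q_n,\theta)\le C\Biggl\{\sqrt{\frac d{n+Tv(\theta)}}+\frac1{\sqrt n}\Biggr\}.
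\]
The upper bound is attained by the two-stage estimator with $\delta=1/200$, which uses neither $Q$ nor $\theta$. The first term of the lower bound remains valid when $Q$ is known exactly.
\end{theorem}

Hence one unlabelled observation is worth about $v(\theta)$ labelled ones. The process enters the rate through this number alone, and no mixing condition is required. The constant $K_0$ is not explicit, since the ergodic theorem has no uniform rate.

For a symmetric Markov chain with correlation $\lambda$, a single neighbour gives $v(\theta)\ge\lambda^2\theta^2/4$. This has the form of the effective sample size found by \citet{abraham2023}. However, Theorem~\ref{thm:ergodic} also covers processes with long memory, and processes whose labels are pairwise independent. Its qualitative content holds without any separation.

\begin{corollary}\label{cor:dichotomy}
Let $Q$ be stationary and ergodic, and let $\varepsilon\in(0,c]$.
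\begin{enumerate}
\item[(a)] Suppose that $Q$ is not i.i.d. There exists $K_1$, depending only on $(Q,\varepsilon,\delta)$, such that if
\[
n\ge C\varepsilon^{-2}\log(1/\delta)\quad\text{and}\quad T\ge K_1d\log2T,
\]
then the forecasting estimator with dictionary $\Psi_\circ$ has $\err(\hat\mu)\le\varepsilon/2$ with probability at least $1-6\delta$. This holds for every $\Hc$ and every pair $(\mu_0,\mu_1)$.
\item[(b)] Suppose that $Q$ is i.i.d.\ and $d\ge3$. Then $\Mm(\{Q\},1/2)\le\varepsilon$ requires $n\ge cd/\varepsilon^2$, whatever the value of $T$.
\end{enumerate}
\end{corollary}

\section{Bounds on the average dynamic regret}\label{sec:regret}

We now take $\bpi$ to be deterministic, unknown and arbitrary. At each time $t\in[T]$ the learner chooses $\hat f_t$ from the labelled samples and $X_1,\dots,X_{t-1}$. The average dynamic regret is
\[
\mathcal R_T:=\frac1T\sum_{t=1}^T\mathcal E_{\pi_t}(\hat f_t).
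\]

Our policy uses exponential weights over piecewise constant sequences \citep{herbster1998,cesa2006}. The reduction of tracking to online regression is due to \citet{baby2023}. For $e\in\{0,1/T,\dots,1\}^T$, let $m(e)$ be its number of constant pieces and let $\rho(e)\propto(2T)^{-2m(e)}$ be a probability mass function. Given affine maps $A_s:[0,1]\to[0,1]$ and binary observations $z_s$, the \emph{tracker} predicts
\[
\hat e_t:=\sum_e\rho_t(e)\,e_t,\qquad \rho_t(e)\propto\rho(e)\exp\Bigl[-\frac12\sum_{s<t}\{A_s(e_s)-z_s\}^2\Bigr].
\]
Taking every $A_s$ to be the identity defines a forecaster $\psi^\star$. At time $t$ the policy takes three steps.\medskip

\noindent(1) Compute the forecasting estimator $\hat\mu^t$ from $X_1,\dots,X_{t-1}$, with dictionary $\{\psi^\star\}$, zero penalty and confidence level $\delta/T$. For $t=1$ use $\hat\mu^1_y:=\tilde\mu_y$. Let $g_t$ maximise $|\hat\mu^t_1(g)-\hat\mu^t_0(g)|$ over $\Hc$.\medskip

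\noindent(2) Let $\hat\pi_t$ be the prediction of the tracker with $z_s:=g_s(X_s)$ and $A_s(u):=(1-u)\tilde\mu'_0(g_s)+u\tilde\mu'_1(g_s)$.\medskip

\noindent(3) Let $\hat f_t$ be the plug-in classifier for $(\hat\mu^t,\hat\pi_t)$.\medskip

To state the bound, suppose that $\gamma:=\|\Delta\|>0$, let $\bar\pi_t$ be the mean of $\pi_1,\dots,\pi_t$, and put
\[
V_t:=\sum_{s<t}|\pi_{s+1}-\pi_s|,\qquad S_t:=\sum_{s\le t}(\pi_s-\bar\pi_t)^2,\qquad \tau_t:=\Bigl(\frac{V_tL}{\gamma^2t}\Bigr)^{1/3}+\Bigl(\frac L{\gamma^2t}\Bigr)^{1/2}.
\]
Here $\tau_t$ is the usual tracking rate. The policy knows none of these quantities.

\begin{theorem}\label{thm:regret}
There are absolute constants $C_\star,c_\star>0$ for which the following holds. Put $N_0:=0$, $N_t:=(S_t-C_\star t\tau_t^2)\vee0$,
\[
\varepsilon_t:=\sqrt{\frac d{n+N_{t-1}/L}},\qquad\mathcal B:=\{t\in[T]:\varepsilon_t>c_\star\gamma\}.
\]
With probability at least $1-8\delta$, we have $\err(\hat\mu^t)\le C(\varepsilon_t+\sqrt{L/n})$ for all $t\in[T]$, and
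\[
\mathcal R_T\le\frac{|\mathcal B|}T+C\Biggl\{\frac1T\sum_{t\in[T]\setminus\mathcal B}\varepsilon_t+\frac1\gamma\sqrt{\frac Ln}+\tau_T\Biggr\}.
\]
\end{theorem}

We have $N_t\ge S_t/2$ as soon as the standard deviation $\sqrt{S_t/t}$ of the class probabilities exceeds a constant multiple of $\tau_t$. In other words, drift which is large enough to be worth tracking is large enough to learn from. Since $\Ns=S_t$ for the first $t$ labels, Theorem~\ref{thm:lower}(b) shows that the effective sample size $n+S_t$ is then optimal up to the factor $L$. This holds for \emph{each} such trajectory, even for a learner who knows it in advance.

Some threshold of this kind is necessary. Let $\pi_t=1/2\pm\sigma$, with an independent fair sign on each block of $k$ time steps, so that $V_T\le V:=2\sigma T/k$. The mutual information between a sign and the noisy labels is at most $4k\theta^2\sigma^2$. Pinsker's inequality therefore gives $\Ns(\theta)\le8k\theta^2\sigma^2\cdot\sigma^2T$. This is much smaller than $\sigma^2T$ when $\sigma\ll\{V/(\theta^2T)\}^{1/3}$.

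To interpret the regret bound, view $\gamma$ as a constant. Suppose the drift is persistent, in the sense that $S_t\ge\sigma^2t\ge2C_\star t\tau_t^2$ for all $t\ge t_0$. Then, up to logarithmic factors,
\begin{equation}\label{eq:persistent}
\mathcal R_T=\tilde O\Biggl(\sqrt{\frac d{n+\sigma^2T}}+\Bigl(\frac{V_T}T\Bigr)^{1/3}+\frac1{\sqrt{n\wedge T}}+\frac{t_0}T\Biggr).
\end{equation}
For constant $\sigma$, compare this with the rate $\sqrt{\log|\Hc|/T}+(V_T/T)^{1/3}$ which \citet{baby2023} obtain for finite classes when every $Y_t$ is revealed.

The same bound applies to non-parametric models. Suppose that $\X=[0,1]^k$, that $\mu_0\ne\mu_1$, and that $d\mu_1/d(\mu_0+\mu_1)$ is $\beta$-H\"older with $\beta\le1$. Let $\Hc$ consist of the unions of cubes in a grid with $d$ cells. Copying the Bayes decision at the centre of each cube costs $O(d^{-\beta/k})$ for every $u$. In particular, $\gamma$ tends to the total variation distance between $\mu_0$ and $\mu_1$ as $d$ grows. If $d$ is of order $(n+\sigma^2T)^{k/(2\beta+k)}$, then \eqref{eq:persistent} holds for the regret against the Bayes classifiers, with first term
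\[
(n+\sigma^2T)^{-\beta/(2\beta+k)}.
\]
Without a margin assumption, the corresponding term in \citet{reeve2024} is $n^{-\beta/(2\beta+k)}$. Thus drift transfers the curse of dimensionality from the labelled data to the unlabelled data.

\section{The proof structure for the regret bounds}

\subsection{A modular error bound}

All of our upper bounds rest on one property of the procedure in Section~\ref{sec:line}.

\begin{prop}\label{prop:line}
Suppose that $P$ and the family $(\nu_i,r_i)$ are jointly independent of $(\tilde\mu_0,\tilde\mu_1)$. With probability at least $1-3\delta$ the following holds. If real numbers $b_i$ satisfy $\|\nu_i-b_i\Delta\|\le r_i$ for all $i$, then for every $u\in[0,1]$,
\[
\err(\hat\mu)\le\min\Biggl\{3r_\circ,\ \ 2\|P-\mu_u\|+\Bigl(2\|\Delta\|\wedge\inf_i\frac{8r_i}{|b_i|}\Bigr)+\sqrt{\frac{\log(4/\delta)}{2n}}\Biggr\}.
\]
\end{prop}

\subsection{Validity of the confidence radii}

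Our weights depend upon the observations to which they are applied. The next two results show that the radii are nevertheless valid.

\begin{prop}\label{prop:forecast}
With probability at least $1-\delta$, the contrasts of Section~\ref{sec:forecast} satisfy $\|\nu_w-\langle w,\bpi\rangle\Delta\|\le r(\psi,g)$ for all $\psi\in\Psi$ and $g\in\Hc$.
\end{prop}

\begin{prop}\label{prop:context}
With probability at least $1-2\delta$, the contrasts of Section~\ref{sec:context} satisfy $\|\nu_w-\langle w,Y\rangle\Delta\|\le r(\phi)$ for all context rules $\phi$.
\end{prop}

The three propositions are proved in Section~\ref{sec:props}.

\subsection{Completing the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:vc}, applied given $\bpi$, we have $\|P-\mu_{\bar\pi}\|\le C_0\sqrt{\{d+\log(1/\delta)\}/T}$ with probability at least $1-\delta$. Since $G\le T$, this is at most $C_0\sqrt{\Lambda_\psi/G(\psi,g)}$ for all $(\psi,g)$. By Proposition~\ref{prop:forecast} we may apply Proposition~\ref{prop:line} with $u=\bar\pi$ and $b_i=\langle w,\bpi\rangle$. It remains to note that $r_i/|b_i|=4\sqrt{\Lambda_\psi/G(\psi,g)}$.
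\end{proof}

The main obstacle to Theorem~\ref{thm:lower} is that the likelihood is a mixture over an arbitrary law on $2^T$ label sequences, and so does not factorise. In Section~\ref{sec:lower} we join the hypotheses by rotations in an enlarged sample space. A reflection symmetry then makes the contributions of different times to the score orthogonal, whatever the label law. The Fisher information is thereby expressed through the leave-one-out smoother. In Section~\ref{sec:ergodic} we show that the two-stage estimator finds an approximation to this smoother, which yields Theorem~\ref{thm:ergodic}. Theorem~\ref{thm:regret} is proved in Section~\ref{sec:regretproof}.

\section{Estimating the class-conditional distributions}\label{sec:props}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
The classifier $\hat g$ is independent of $(\tilde\mu_0,\tilde\mu_1)$. By Hoeffding's inequality and Lemma~\ref{lem:vc}, with probability at least $1-3\delta$ we have, for both $y$,
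\[
|(\tilde\mu_y-\mu_y)(\hat g)|\le\sqrt{\log(4/\delta)/(2n)},\qquad\|\tilde\mu_y-\mu_y\|\le r_\circ .
\]
Define a linear map on signed measures by $\Pi\lambda:=\lambda-\lambda(\hat g)\hat\nu$. Since $\|\hat\nu\|\le1$, we have $\|\Pi\lambda\|\le2\|\lambda\|$. Moreover,
\begin{equation}\label{eq:decomp}
\check\mu_y-\mu_y=\Pi(P-\mu_u)+(u-y)\Pi\Delta+(\tilde\mu_y-\mu_y)(\hat g)\,\hat\nu .
\end{equation}

We claim that $\|\Pi\Delta\|\le8r_i/|b_i|$ for each $i$. If $|b_i|\|\Delta\|<2r_i$, this follows from $\|\Pi\Delta\|\le2\|\Delta\|$. Otherwise $\|\nu_i\|\ge|b_i|\|\Delta\|/2>0$, so the selected pair satisfies
\[
\eta:=\frac r{\|\nu\|}\le\frac{r_i}{\|\nu_i\|}\le\frac{2r_i}{|b_i|\|\Delta\|}.
\]
It suffices to show that $\|\Pi\Delta\|\le4\eta\|\Delta\|$, which is clear if $\eta\ge1/2$. Suppose that $\eta<1/2$, and let $b$ be the coefficient of the selected contrast. Since $\Pi\nu=0$, we have $|b|\|\Pi\Delta\|=\|\Pi(b\Delta-\nu)\|\le2r$. We also have $|b|\|\Delta\|\ge\|\nu\|-r\ge\|\nu\|/2$. Dividing these inequalities proves the claim.

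By \eqref{eq:decomp}, $\|\check\mu_y-\mu_y\|$ is bounded by the second term in the minimum. If $\|\check\mu_y-\tilde\mu_y\|\le2r_\circ$, then it is also bounded by $3r_\circ$. If not, then $\|\hat\mu_y-\mu_y\|\le r_\circ\le\|\check\mu_y-\mu_y\|$. The result follows in both cases.
\end{proof}

For Proposition~\ref{prop:forecast} we combine symmetrisation with the method of mixtures \citep{delapena2004}. If $\lambda$ is a standard normal variable and $W\ge0$, then
\[
\Phi(x,W):=\E\exp(\lambda x-\lambda^2W/2)=\frac1{\sqrt{1+W}}\exp\Bigl\{\frac{x^2}{2(1+W)}\Bigr\}.
\]
If $(\xi_t)$ are martingale differences in $[-1,1]$ and $(h_t)$ is bounded and predictable, then Hoeffding's lemma and Fubini's theorem give
\begin{equation}\label{eq:mixture}
\E\,\Phi\Bigl(\sum_th_t\xi_t,\ \sum_th_t^2\Bigr)\le1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:forecast}]
Condition on $\bpi$ and on the dictionary. Fix $\psi\in\Psi$ and $\kappa\in\{0,1/T,\dots,1\}$. For $f,g\in\Hc$ put $h_t:=F_t-\kappa$ and
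\[
W_g:=\sum_th_t^2\le T,\qquad D_{f,g}:=\sum_th_t\{f(X_t)-\mu_{\pi_t}(f)\}.
\]
Let $(X'_t)$ be an independent copy of the stream, and let $D'_{f,g}:=\sum_th_t\{f(X_t)-f(X'_t)\}$. Since $\Phi$ is convex in its first argument,
\[
\E\sup_{f,g}\Phi(D_{f,g},W_g)\le\E\sup_{f,g}\Phi(D'_{f,g},W_g).
\]
Write $(X_t,X'_t)=(U_t^{\sigma_t},U_t^{-\sigma_t})$, where the variables $U_t^{\pm1}\sim\mu_{\pi_t}$ and the uniform signs $\sigma_t$ are all independent. Condition on the $2T$ points $U_t^{\pm1}$. By Sauer's lemma, the pair $(f,g)$ has at most $(2T+1)^{2d}$ restrictions to these points. For each restriction, $h_t$ is a function of $\sigma_1,\dots,\sigma_{t-1}$, and
\[
f(X_t)-f(X_t')=\sigma_t\{f(U^1_t)-f(U^{-1}_t)\}
\]
is a martingale difference in $[-1,1]$. Hence, by \eqref{eq:mixture}, both expectations above are at most $(2T+1)^{2d}$.

By Markov's inequality and a union bound, with probability at least $1-\delta$ we have, for all $(\psi,\kappa,f,g)$,
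\[
D_{f,g}^2\le2(1+W_g)\log\bigl\{(T+1)^{3/2}(2T+1)^{2d}e^{\ell(\psi)}/\delta\bigr\}\le7(1+W_g)\Lambda_\psi .
\]
Now take $\kappa$ nearest to $\bar F$. Then $W_g\le\|w\|_2^2+1/4$, and replacing $h$ by $w$ changes $D_{f,g}$ by at most $1/2$. The result follows because $\sum_tw_t\mu_{\pi_t}=\langle w,\bpi\rangle\Delta$, $\Lambda_\psi\ge1$ and $\sqrt{35/4}+1/2<4$.
\end{proof}

The last paragraph, applied directly to \eqref{eq:mixture}, also gives the following fact. If $F_t\in[0,1]$ is predictable, $w_t=F_t-\bar F$, and $(\xi_t)$ is as in \eqref{eq:mixture}, then with probability at least $1-\delta$,
\begin{equation}\label{eq:selfnorm}
|\langle w,\xi\rangle|\le3\sqrt{(1+\|w\|_2^2)L}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:context}]
Condition on $Y$ and on the data used in the first stage. For $t\in I$, the variables $B_t:=g_\circ(X_t)$ are then independent with means $\alpha_{Y_t}$, where $\alpha_y:=\mu_y(g_\circ)$. Let $\mu_{y,z}:=\mu_y(\,\cdot\mid g_\circ=z)$, taking an arbitrary distribution if the conditioning event is null. Fix $\phi$ and put $l:=\ell(\phi)+\log(1/\delta)$.

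Given also $(B_t)$, the weights are fixed and the $X_t$ are independent with distributions $\mu_{Y_t,B_t}$. By Lemma~\ref{lem:vc}, with probability at least $1-e^{-l}$,
\[
\Bigl\|\nu_w-\sum_{t\in I}w_t\mu_{Y_t,B_t}\Bigr\|\le C_0\|w\|_2\sqrt d+C_0\sqrt{Tl}.
\]
Next, $\mu_{y,z}-\mu_y=(z-\alpha_y)(\mu_{y,1}-\mu_{y,0})$ and $\|\mu_{y,1}-\mu_{y,0}\|\le1$. Writing $I_y:=\{t\in I:Y_t=y\}$, we obtain
\[
\Bigl\|\sum_{t\in I}w_t\mu_{Y_t,B_t}-\langle w,Y\rangle\Delta\Bigr\|\le\sum_{y=0}^1\Bigl\{\Bigl|\sum_{t\in I_y}F_t(B_t-\alpha_y)\Bigr|+\Bigl|\sum_{t\in I_y}(B_t-\alpha_y)\Bigr|\Bigr\}.
\]
Each of these four sums has mean zero, because $F_t$ does not involve $B_t$. Changing one $B_s$ changes each sum by at most $|J|+1\le2|J|$. By the bounded differences inequality, with probability at least $1-e^{-l}$ all four are bounded by $2|J|\sqrt{T(l+\log8)/2}\le3|J|\sqrt{Tl}$. A union bound over $\phi$ completes the proof.
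\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $D:=\lfloor(d-1)/2\rfloor\ge d/4$. Choose $2D+1$ points shattered by $\Hc$, and denote them by $x_\star$ and $x_{j,s}$ for $j\in[D]$ and $s=\pm1$. All of our distributions are supported on these points, so $\Hc$ contains a Bayes classifier. An incorrect decision at $x$ adds $|u\mu_1(x)-(1-u)\mu_0(x)|$ to the excess error.

We regard the labelled data as $4n$ further times at which the label is deterministic. These times add $2n\{p^2+(1-p)^2\}\le2n$ to each of the sums defining $\Nf$ and $\Ns$. We write $\mathrm{kl}$ for the Kullback--Leibler divergence between Bernoulli distributions, and use the bound $\mathrm{kl}(x,a)\le(x-a)^2/\{a(1-a)\}$.

\begin{proof}[Proof of part (a)]
Put $\kappa:=a_p\wedge(1-a_p)\ge a_0$. Let $\bar\mu$ give mass $\kappa/D$ to each $x_{j,s}$ and mass $1-2\kappa$ to $x_\star$. For $\omega\in\{\pm1\}^D$ let
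\[
g_\omega(x_{j,s}):=\one\{s=\omega_j\},\qquad g_\omega(x_\star):=\one\{a_p>1/2\},
\]
so that $\bar\mu(g_\omega)=a_p$. Define
\[
\mu_y:=a_y\,\bar\mu(\,\cdot\mid g_\omega=1)+(1-a_y)\,\bar\mu(\,\cdot\mid g_\omega=0).
\]
Assumption~\ref{ass:sep} holds, and $g_\omega$ is a Bayes classifier for $u=1/2$. If $H$ is the proportion of $j$ for which $\hat f(x_{j,1})\ne g_\omega(x_{j,1})$, then $\mathcal E_{1/2}(\hat f)\ge\theta a_0H/2$.

Let $\Prob_\omega$ be the law of the data, and let $\bar\Prob$ be the law under which all observations are independent draws from $\bar\mu$. Their likelihood ratio depends only on the values of $g_\omega$ at the observations. Under $\Prob_\omega$ these values are distributed as the noisy labels, and $\Prob(Z_t=1\mid Z_s,\ s<t)=a_{M_t^{\mathrm f}}$. By the chain rule,
\begin{equation}\label{eq:kl}
\mathrm{KL}(\Prob_\omega,\bar\Prob)\le\frac{\theta^2\{2n+\Nf(\theta)\}}{a_p(1-a_p)}\le\frac{8\theta^2\{n+\Nf(\theta)\}}{1-\theta}\le\frac{8d}{300}<\frac D9 .
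\end{equation}
Now draw $\omega$ uniformly. If the data are drawn from $\bar\Prob$, then $DH$ is binomial with parameters $(D,1/2)$. The event $\{H<1/8\}$ then has probability $q\le\min\{1/2,e^{-9D/32}\}$. Suppose that this event had probability at least $9/10$ under every $\Prob_\omega$. By data processing, the average of the divergences in \eqref{eq:kl} would be at least
\[
\mathrm{kl}(9/10,q)\ge0.9\log(1/q)-0.33\ge0.42\log(1/q)>D/9 .
\]
This is a contradiction, so $\Mm(\{Q\},\theta)\ge\theta a_0/16$.
\end{proof}

\begin{proof}[Proof of part (b)]
\emph{Step 1: the enlarged experiment.} Consider the space consisting of a point $\star$ and $D$ circles, with coordinates $(j,\varphi)\in[D]\times[0,2\pi)$. Its base measure is a unit mass at $\star$ plus the uniform probability measure on the union of the circles. For $\omega\in[0,\pi]^D$ and $y\in[0,1]$ define the probability density
\[
k_y(\star):=1-a_y,\qquad k_y(j,\varphi):=a_y+\varepsilon(y-p)\cos(\varphi-\omega_j).
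\]
This is affine in $y$ and is at least $a_0-\varepsilon\ge a_0/2$. An observation with label $y$ is drawn from $k_y$. The learner sees only its image under the map $\star\mapsto x_\star$, $(j,\varphi)\mapsto x_{j,\mathrm{sign}\cos\varphi}$. For $\omega\in\{0,\pi\}^D$ the resulting distributions are
\[
\mu_y(x_\star)=1-a_y,\qquad\mu_y(x_{j,s})=\frac{a_y}{2D}+\frac{\varepsilon(y-p)\,s\cos\omega_j}{\pi D}.
\]
Assumption~\ref{ass:sep} is satisfied by a classifier which is zero at $x_\star$ and one at every $x_{j,s}$. Taking $u=a_0$, we find
\begin{equation}\label{eq:gap}
u\mu_1(x_{j,1})-(1-u)\mu_0(x_{j,1})=\frac{\varepsilon a_p\cos\omega_j}{\pi D}.
\end{equation}

\emph{Step 2: the score.} The joint density of the enlarged observations $\xi=(\xi_t)$ is
\[
\mathcal L_\omega(\xi)=\E\prod_tk_{Y_t}(\xi_t),
\]
where the expectation is over the labels and the product includes the labelled times. Let $\mathcal L^{-t}$ be the density of $(\xi_s)_{s\ne t}$, and let $M_t:=\E(Y_t\mid\xi_s,\ s\ne t)$. Since $k_y$ is affine in $y$, we have $\mathcal L_\omega=\mathcal L^{-t}k_{M_t}(\xi_t)$.

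Fix $j$. Let $\chi$ equal $\sin(\varphi-\omega_j)$ on the $j$th circle and zero elsewhere, so that $\partial k_y/\partial\omega_j=\varepsilon(y-p)\chi$. The product rule gives
\[
\frac{\partial\log\mathcal L_\omega}{\partial\omega_j}=\sum_t\zeta_t,\qquad\zeta_t:=\frac{\varepsilon(M_t-p)\chi(\xi_t)}{k_{M_t}(\xi_t)}.
\]
Consider the reflection $\varphi\mapsto2\omega_j-\varphi$ of the $j$th circle, applied to the coordinate $\xi_t$ alone. It preserves the base measure and both $k_0(\xi_t)$ and $k_1(\xi_t)$. It therefore preserves $\mathcal L_\omega$ and every $M_s$. It changes the sign of $\zeta_t$ and leaves $\zeta_s$ unchanged for $s\ne t$. Hence $\E(\zeta_s\zeta_t)=0$ for $s\ne t$.

Given the other observations, $\xi_t$ has density $k_{M_t}$. Since $\int\chi^2=1/(2D)$, the Fisher information for $\omega_j$ satisfies
\[
\mathcal I_j(\omega)=\sum_t\varepsilon^2\,\E\Bigl\{(M_t-p)^2\int\frac{\chi^2}{k_{M_t}}\Bigr\}\le\frac{\varepsilon^2}{a_0D}\sum_t\E(M_t-p)^2 .
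\]

\emph{Step 3: comparison with noisy labels.} Put $\theta':=\theta+2\varepsilon$, $a_0':=a_0-\varepsilon$ and $a_1':=a_1+\varepsilon$. Then $a_0'/a_1'\le k_1/k_0\le a_1'/a_0'$ everywhere. It follows that
\[
q_1:=\frac{a_1'k_1-a_0'k_0}{\theta'},\qquad q_0:=\frac{a_1'k_0-a_0'k_1}{\theta'}
\]
are probability densities, and that $k_y=a_y'q_1+(1-a_y')q_0$ for $y\in\{0,1\}$. This is the usual reduction to randomised response \citep[see][]{kairouz2015}. Thus the enlarged stream can be generated from noisy labels with parameter $\theta'$, by drawing each $\xi_t$ from $q_{Z_t}$. Consequently $M_t$ is a conditional expectation of the corresponding smoother $M_t^{\mathrm s}$. By Jensen's inequality, for every $\omega\in[0,\pi]^D$,
\[
\mathcal I_j(\omega)\le\frac{\varepsilon^2\{2n+\Ns(\theta')\}}{a_0D}\le\frac{16\varepsilon^2\{n+\Ns(\theta')\}}{(1-\theta)d}<\frac1{\pi^2}.
\]

\emph{Step 4: Assouad's argument.} Take two points of $\{0,\pi\}^D$ which differ only in coordinate $j$. The total variation distance between the corresponding laws of the data is at most
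\[
\frac12\int_0^\pi\!\!\int\Bigl|\frac{\partial\mathcal L_\omega}{\partial\omega_j}\Bigr|\,d\xi\,d\omega_j\le\frac12\int_0^\pi\sqrt{\mathcal I_j(\omega)}\,d\omega_j\le\frac12 .
\]
By \eqref{eq:gap}, the Bayes decisions at $x_{j,1}$ are opposite for these two points. Let $H$ be the proportion of $j$ for which $\hat f(x_{j,1})$ differs from the Bayes decision. Averaging over $\omega\in\{0,\pi\}^D$, we see that $\E H\ge1/4$ for some $\omega$. For this $\omega$ we have $\Prob(H\ge1/8)\ge1/7$. Since \eqref{eq:gap} gives $\mathcal E_u(\hat f)\ge\varepsilon a_0H/\pi$, we conclude that $\Mm(\{Q\},\theta)\ge\varepsilon a_0/(8\pi)\ge(1-\theta)\varepsilon/51$.
\end{proof}

\begin{proof}[Proof of part (c)]
We use only the points $x_\star$ and $x:=x_{1,1}$. Let $\varepsilon:=a_0/(4\sqrt n)$. The first problem has label law $Q$ and $\mu_y(x)=a_y$. The second has the same $\mu_0$, but $\mu_1(x)=a_1+\varepsilon$. Its label law $Q'$ is obtained from $Q$ by changing each $1$ to $0$ independently with probability $\varepsilon/(\theta+\varepsilon)\le1/(\theta\sqrt n)$.

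The stream has the same law in both problems. The divergence between the labelled samples is $2n\,\mathrm{kl}(a_1+\varepsilon,a_1)\le4n\varepsilon^2/a_0\le1/8$. By Pinsker's inequality, the laws of the data are within $1/4$ in total variation. For $u:=a_0/(1+\varepsilon/2)$, the quantity $u\mu_1(x)-(1-u)\mu_0(x)$ equals $-u\varepsilon/2$ in the first problem and $u\varepsilon/2$ in the second. Hence, in one of them, the excess error is at least $u\varepsilon/2\ge(1-\theta)^2/(64\sqrt n)$ with probability at least $3/8$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:ergodic} and the corollaries}\label{sec:ergodic}

Given $\alpha=(\alpha_0,\alpha_1)\in[0,1]^2$, we say that $(B_t)$ is obtained \emph{through the channel $\alpha$} if, given the labels, the $B_t$ are independent Bernoulli variables with means $\alpha_{Y_t}$. The noisy labels are obtained through $(a_0,a_1)$, and $(g(X_t))$ is obtained through $(\mu_0(g),\mu_1(g))$. For a stationary $Q$ and a finite set $J\subset\mathbb Z\setminus\{0\}$ we put
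\[
v_J(\alpha):=\Var\{\E(Y_0\mid B_s,\ s\in J)\}.
\]

\begin{lemma}\label{lem:degrade}
Suppose that $\alpha_0\le a_0$ and $\alpha_1\ge a_1$. Let $(U_t)$ be independent uniform variables on $[0,1]$, independent of everything else. There exist $\beta_0,\beta_1\in[0,1]$ such that $\one\{U_t\le\beta_{B_t}\}$ is obtained through $(a_0,a_1)$. Consequently $v_J(\alpha)\ge v_J(a_0,a_1)$, and $v$ is non-decreasing.
\end{lemma}
\begin{proof}
Let $x\mapsto\beta_x$ be the affine map sending $\alpha_y$ to $a_y$ for both $y$. Its slope lies in $(0,1]$, so $0\le a_0-\alpha_0\le\beta_0\le\beta_1\le a_1+1-\alpha_1\le1$. This proves the first claim. The others follow from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filter}]
Take $\bpi=Y$ and draw $(U_t)$ as in Lemma~\ref{lem:degrade}. Consider the pairs $(\beta_0,\beta_1)\in[0,1]^2$ whose entries are multiples of $1/\lceil T/\delta\rceil$. For each pair, the dictionary contains the forecaster which maps $(z_s)_{s<t}$ to the filter of $Q$ evaluated at $(\one\{U_s\le\beta_{z_s}\})_{s<t}$. With equal penalties we have $\Lambda_\psi\le CdL$.

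Let $g$ be as in Assumption~\ref{ass:sep}, and use Lemma~\ref{lem:degrade} to construct noisy labels $(Z_t)$ from $(g(X_t))$. With probability at least $1-\delta$, the nearest grid point produces the same sequence $(Z_t)$. Its weights are then $w_t=M^{\mathrm f}_t-\bar M^{\mathrm f}$. For these weights,
\[
\langle w,Y\rangle=\|w\|_2^2+\frac1\theta\sum_tw_t(Z_t-a_{M_t^{\mathrm f}})-\frac1\theta\sum_tw_t(Z_t-a_{Y_t}).
\]
The terms $Z_t-a_{M^{\mathrm f}_t}$ are martingale differences for the filtration of $(Z_t)$. The terms $Z_t-a_{Y_t}$ are martingale differences for this filtration enlarged by $Y$. Apply \eqref{eq:selfnorm} to both sums. Outside an event of total probability $4\delta$, we obtain
\[
\sqrt G\ge\frac{\|w\|_2^2}{\sqrt{1+\|w\|_2^2}}-\frac{6\sqrt L}\theta\ge\sqrt{\frac N2}-\frac{\sqrt N}5\ge\frac{\sqrt N}2 .
\]
The result now follows from Theorem~\ref{thm:upper}.
\end{proof}

The next lemma shows that no informative channel can hide all dependence among the labels.

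\begin{lemma}\label{lem:noniid}
Suppose that $Q$ is stationary and not i.i.d. There exist $\kappa>0$ and a finite non-empty set $J_\circ$ of negative integers such that $v_{J_\circ}(\alpha)\ge\kappa^2|\alpha_1-\alpha_0|^{2|J_\circ|}$ for every channel $\alpha$.
\end{lemma}
\begin{proof}
The moments $\E\prod_{s\in A}(Y_s-p)$, for finite non-empty $A$, determine the law of a binary process with mean $p$. They all vanish in the i.i.d.\ case, so one of them is non-zero here, necessarily with $|A|\ge2$. By stationarity we may suppose that $\max A=0$. Let $\kappa$ be the absolute value of this moment, and let $J_\circ:=A\setminus\{0\}$. Conditioning on the labels gives
\[
\Bigl|\E\Bigl\{(Y_0-p)\prod_{s\in J_\circ}(B_s-\E B_s)\Bigr\}\Bigr|=\kappa|\alpha_1-\alpha_0|^{|J_\circ|}.
\]
The product is bounded by one. The result follows on replacing $Y_0$ by $\E(Y_0\mid B_s,\ s\in J_\circ)$ and applying the Cauchy--Schwarz inequality.
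\end{proof}

\begin{lemma}\label{lem:signal}
Fix a stationary ergodic $Q$, a finite non-empty $J\subset\mathbb Z\setminus\{0\}$ and $v_\circ>0$. There is a finite set $\mathcal F$ of context rules on $J$ with the following property. Consider a sequence of problems in which $T\to\infty$ and the distance from the label law to $Q$ tends to zero. Let $I\subseteq[T]$ be deterministic intervals with $|I|\ge T/3$. Suppose that, conditionally on a $\sigma$-field which determines $Y$ and $\alpha$, the sequence $(B_t)_{t\in I}$ is obtained through $\alpha$. Then, with probability tending to one, either $v_J(\alpha)<v_\circ$, or the centred predictions $w$ of some $\phi\in\mathcal F$ on $(B_t)_{t\in I}$ satisfy
\begin{equation}\label{eq:signal}
\langle w,Y\rangle\ge\frac{|I|v_\circ}2\vee\frac{\|w\|_2^2}4 .
\end{equation}
\end{lemma}
\begin{proof}
Choose $k$ with $J\subseteq[-k,k]$. Under $Q$, by stationarity and the ergodic theorem, the empirical distribution of the blocks $(Y_{t+s})_{|s|\le k}$ within $I$ converges in probability to their stationary law. The same holds along our sequence, since each disagreement in a coupling affects at most $2k+1$ blocks.

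Given the $\sigma$-field, the frequency of each pattern of $(Y_{t+s},B_{t+s})_{|s|\le k}$ has variance $O(k/T)$. Its conditional mean is obtained by passing the empirical distribution of the label blocks through $\alpha$. Boundary effects are $O(k/T)$. Hence, uniformly over all $\phi:\{0,1\}^J\to[0,1]$,
\[
\frac{\langle w,Y\rangle}{|I|}=\mathrm{Cov}_\alpha(\phi,Y_0)+o_{\Prob}(1),\qquad\frac{\|w\|_2^2}{|I|}=\Var_\alpha(\phi)+o_{\Prob}(1),
\]
where the moments are computed under $Q$ and the channel $\alpha$.

For $\phi=\E(Y_0\mid B_s,\ s\in J)$ both moments equal $v_J(\alpha)$. Let $\mathcal F$ be a finite $(v_\circ/8)$-net of $[0,1]^{\{0,1\}^J}$ in the supremum norm, with rational values. Passing to the nearest element of $\mathcal F$ changes each moment by at most $v_\circ/8$. If $v_J(\alpha)\ge v_\circ$ and the remainders are at most $v_\circ/8$, then $\langle w,Y\rangle\ge|I|v_J(\alpha)/2$ and $\|w\|_2^2\le2|I|v_J(\alpha)$. This gives \eqref{eq:signal}.
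\end{proof}

We record a consequence for the forecasting estimator with dictionary $\Psi_\circ$, computed on an initial interval $I$. Suppose that $Q$ is not i.i.d. Take a sequence of problems as in Lemma~\ref{lem:signal}, in which $T/(d\log2T)\to\infty$ and $\|\Delta\|$ is bounded away from zero. Choose $g$ with $|\Delta(g)|\ge\|\Delta\|/2$. By Lemma~\ref{lem:noniid}, its channel satisfies $v_{J_\circ}(\alpha)\ge v_\circ$ for a fixed $v_\circ>0$. For large $T$, \eqref{eq:signal} implies that $G\ge\langle w,Y\rangle/5\ge|I|v_\circ/10$. Since the penalties are bounded on $\mathcal F$, we obtain
\begin{equation}\label{eq:stageone}
\inf_{\psi\in\Psi_\circ,\,g\in\Hc}\Lambda_\psi/G(\psi,g)\to0\quad\text{in probability.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
For (a), the condition on $n$ makes the last term in Theorem~\ref{thm:upper} at most $\varepsilon/4$. It suffices to show that, along any sequence of problems with $T/(d\log2T)\to\infty$, the other term is at most $\varepsilon/4$ with probability tending to one. Indeed, if no suitable $K_1$ existed, the counterexamples would form such a sequence. For the problems with $\|\Delta\|\le c\varepsilon$ we use the third entry in the minimum. For the remainder we use \eqref{eq:stageone}.

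For (b) we have $\Ns=0$, so Theorem~\ref{thm:lower}(b) gives $\Mm(\{Q\},1/2)\ge c\,(1\wedge\sqrt{d/n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Write $v:=v(\theta)$, which is positive by Lemma~\ref{lem:noniid}.

\emph{Lower bound.} Put $\varepsilon^2:=(1-\theta)d/\{300(n+2Tv)\}$. If $K_0$ is large enough, then $\varepsilon\le(1-\theta)/4$ and, by continuity, $v(\theta+2\varepsilon)\le2v$. By stationarity and Jensen's inequality, $\Ns(\theta+2\varepsilon)\le Tv(\theta+2\varepsilon)\le2Tv$. Theorem~\ref{thm:lower}(b) now gives the first term, for the single law $Q$. Theorem~\ref{thm:lower}(c) gives the second, since $Q'\in\mathcal Q_n$.

\emph{Upper bound.} Consider any sequence of problems satisfying Assumption~\ref{ass:sep}, with label laws in $\mathcal Q_n$ and with $\min\{n,d,T/(d\log2T)\}\to\infty$. As above, it suffices to prove that the bound eventually holds with probability at least $9/10$.

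By martingale convergence, there is a finite $J$ with $v_J(a_0,a_1)>v/2$. Since $v_J$ is continuous on $(0,1)^2$, there is $\eta\in(0,\theta/2)$ with $v_J(a_0+\eta,a_1-\eta)\ge v/2$. Both $J$ and $\eta$ depend only on $(Q,\theta)$.

We have $\|\Delta\|\ge\theta$ and $n\to\infty$. By Theorem~\ref{thm:upper} and \eqref{eq:stageone}, the first stage satisfies $\err(\hat\mu^\circ)\le\eta/2$ with probability at least $1-5\delta-o(1)$. On this event, the channel $\alpha$ of $g_\circ$ has $\alpha_0\le a_0+\eta$ and $\alpha_1\ge a_1-\eta$. Lemma~\ref{lem:degrade}, with $\theta-2\eta$ in place of $\theta$, then gives $v_J(\alpha)\ge v/2$.

Apply Lemma~\ref{lem:signal} to the second stage, with $v_\circ=v/2$ and with the $\sigma$-field generated by $Y$ and the first-stage data. Outside a further event of probability $o(1)$, some $\phi$ in a fixed finite set satisfies \eqref{eq:signal}. For this rule, $\|w\|_2/\langle w,Y\rangle\le2\langle w,Y\rangle^{-1/2}$ and $\langle w,Y\rangle\ge Tv/8$. Hence
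\[
\frac{r(\phi)}{\langle w,Y\rangle}\le C\sqrt{\frac d{Tv}}+\frac{K'}{\sqrt T},
\]
where $K'$ depends only on $(Q,\theta)$. Since $d\to\infty$, the first term eventually dominates. By Lemma~\ref{lem:vc}, with probability at least $1-\delta$ we also have $\|P-\mu_u\|\le C\sqrt{d/T}$, where $u$ is the mean label on $I$.

The second half of the labelled data is independent of $P$ and of the contrasts. Propositions~\ref{prop:line} and~\ref{prop:context} therefore give
\[
\err(\hat\mu)\le C\min\Biggl\{\sqrt{\frac dn},\ \sqrt{\frac d{Tv}}+\frac1{\sqrt n}\Biggr\}
\]
with probability at least $1-11\delta-o(1)$, which eventually exceeds $9/10$. Lemma~\ref{lem:plugin} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:regret}}\label{sec:regretproof}

We use an elementary approximation. Suppose that $q_1,\dots,q_t\in[0,1]$ have total variation at most $V$, and let $\eta>0$. Start a new piece whenever the sequence moves more than $\eta$ from its value at the start of the current piece. Rounding the starting values to the grid, and continuing the last piece to time $T$, gives a sequence $e$ with
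\begin{equation}\label{eq:approx}
m(e)\le1+V/\eta,\qquad\max_{s\le t}|e_s-q_s|\le\eta+1/T .
\end{equation}
Note also that the definition of $\tau_t$ gives
\begin{equation}\label{eq:balance}
1+t(\gamma\tau_t+1/T)^2+(1+V_t/\tau_t)L\le C\gamma^2t\tau_t^2 .
\end{equation}

\emph{Step 1: the class-conditional distributions.} Fix $g\in\Hc$ with $|\Delta(g)|\ge\gamma/2$, and let $F$ denote the forecasts of $\psi^\star$ on $(g(X_s))$. The means $q_s:=\mu_0(g)+\pi_s\Delta(g)$ have variation at most $\gamma V_t$ up to time $t$. Apply Lemma~\ref{lem:tracker}, then \eqref{eq:approx} with $\eta=\gamma\tau_t$, and then \eqref{eq:balance}. With probability at least $1-\delta$, for all $t\in[T]$,
\[
1+\sum_{s\le t}(F_s-q_s)^2\le C\gamma^2t\tau_t^2 .
\]
Let $w$ be the centred version of $(F_s)_{s\le t}$, and put $b:=1/\Delta(g)$. The vector with entries $\pi_s-\bar\pi_t-bw_s$ is the centred version of $b(q-F)$. Hence the explained variation at time $t$ satisfies
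\begin{align*}
G&\ge2b\langle w,\bpi\rangle-b^2(1+\|w\|_2^2)=S_t-\sum_{s\le t}(\pi_s-\bar\pi_t-bw_s)^2-b^2\\
&\ge S_t-\frac4{\gamma^2}\Bigl\{1+\sum_{s\le t}(F_s-q_s)^2\Bigr\}\ge S_t-C_\star t\tau_t^2 ,
\end{align*}
for a suitable $C_\star$. Thus $G\ge N_t$. We also have $\Lambda_{\psi^\star}\le2dL$. We apply Theorem~\ref{thm:upper} at each time $t\ge2$ and Lemma~\ref{lem:vc} at $t=1$. With total probability at least $1-6\delta$,
\begin{equation}\label{eq:errt}
\err(\hat\mu^t)\le C\bigl(\varepsilon_t+\sqrt{L/n}\bigr)\quad\text{for all }t\in[T].
\end{equation}

\emph{Step 2: the class probabilities.} We may assume that $\sqrt{L/n}\le c_\star\gamma$, since otherwise the regret bound is trivial for $C\ge1/c_\star$. We have $|\Delta(g_t)|\ge\gamma-4\,\err(\hat\mu^t)$. If $c_\star$ is small enough, then \eqref{eq:errt} gives $|\Delta(g_t)|\ge\gamma/2$ for all $t\notin\mathcal B$.

The classifiers $g_t$ are independent of the second half of the labelled data. By Hoeffding's inequality, with probability at least $1-\delta$ we have $|A_t(u)-\mu_u(g_t)|\le\sqrt{L/n}$ for all $t\in[T]$ and $u\in[0,1]$. Given the labelled data and the past, $g_t(X_t)$ has mean $q'_t:=\mu_{\pi_t}(g_t)$, and
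\[
\bigl|A_t(u)-q'_t-\Delta(g_t)(u-\pi_t)\bigr|\le\sqrt{L/n}.
\]
Let $e$ approximate $\bpi$ as in \eqref{eq:approx}, with $\eta=\tau_T$. By Lemma~\ref{lem:tracker} and \eqref{eq:balance}, outside a further event of probability $\delta$,
\begin{align*}
\frac{\gamma^2}4\sum_{t\notin\mathcal B}(\hat\pi_t-\pi_t)^2&\le2\sum_{t=1}^T\{A_t(\hat\pi_t)-q'_t\}^2+\frac{2TL}n\\
&\le12\gamma^2\sum_{t=1}^T(e_t-\pi_t)^2+32m(e)L+\frac{14TL}n\le CT\Bigl(\gamma^2\tau_T^2+\frac Ln\Bigr).
\end{align*}
By the Cauchy--Schwarz inequality, $T^{-1}\sum_{t\notin\mathcal B}|\hat\pi_t-\pi_t|\le C(\tau_T+\gamma^{-1}\sqrt{L/n})$. For $t\notin\mathcal B$ we combine this with \eqref{eq:errt} and Lemma~\ref{lem:plugin}. For $t\in\mathcal B$ we bound the excess error by one. This proves the theorem.\qed

\appendix

\section{Technical results}

The two lemmas in this section are standard. We include the arguments for the forms that we use.

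\begin{lemma}\label{lem:vc}
There is an absolute constant $C_0$ with the following property. If $\xi_1,\dots,\xi_m$ are independent points of $\X$ and $w\in\mathbb R^m$ is fixed, then with probability at least $1-\delta$,
\[
\sup_{f\in\Hc}\Bigl|\sum_tw_t\{f(\xi_t)-\E f(\xi_t)\}\Bigr|\le C_0\|w\|_2\sqrt{d+\log(1/\delta)}.
\]
\end{lemma}
\begin{proof}
We may suppose that $\|w\|_2=1$. By symmetrisation, the expected supremum is at most $2\E\sup_f|\sum_t\sigma_tw_tf(\xi_t)|$, where the $\sigma_t$ are independent uniform signs. Given $(\xi_t)$, this process is sub-Gaussian for the $L_2$ metric of the probability measure with mass $w_t^2$ at $\xi_t$. For every probability measure, the logarithm of the $\eta$-covering number of $\Hc$ in $L_2$ is at most $Cd\log(e/\eta)$ for $\eta\le1$ \citep[Theorem 2.6.4]{vaart1996}. Dudley's entropy integral therefore bounds the expectation by $C\sqrt d$. Changing $\xi_t$ changes the supremum by at most $|w_t|$, so the bounded differences inequality \citep[Theorem 6.2]{boucheron2013} completes the proof.
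\end{proof}

\begin{lemma}\label{lem:tracker}
Suppose that the observations $z_s$ of the tracker are adapted to a filtration, with conditional means $q_s$, and that the maps $A_s$ are predictable. With probability at least $1-\delta$, for all $t\in[T]$ and all $e$,
\[
\sum_{s\le t}\{A_s(\hat e_s)-q_s\}^2\le3\sum_{s\le t}\{A_s(e_s)-q_s\}^2+16m(e)L .
\]
\end{lemma}
\begin{proof}
At most $(2T^2)^m$ sequences have $m$ pieces. Hence the normalising constant of $\rho$ is at most one, and $l:=\log[1/\{\rho(e)\delta\}]\le2m(e)L$. Put $x_s:=A_s(\hat e_s)$ and $x_s':=A_s(e_s)$, and call the two sums in the statement $\Sigma$ and $\Sigma'$.

The function $x\mapsto e^{-x^2/2}$ is concave on $[-1,1]$, and $A_s$ is affine. By Jensen's inequality,
\[
e^{-(x_s-z_s)^2/2}\ge\sum_{e'}\rho_s(e')\,e^{-\{A_s(e'_s)-z_s\}^2/2}.
\]
The product of the right-hand sides over $s\le t$ telescopes. Retaining the term for $e$ gives $\sum_{s\le t}(x_s-z_s)^2\le\sum_{s\le t}(x'_s-z_s)^2+2l$. Equivalently,
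\[
\Sigma-\Sigma'\le2l+2\sum_{s\le t}(x_s-x'_s)(z_s-q_s).
\]
By Hoeffding's lemma, Ville's inequality and a union bound over $e$, with probability at least $1-\delta$ the last sum is at most $\sum_{s\le t}(x_s-x_s')^2/8+l\le(\Sigma+\Sigma')/4+l$ for all $t$ and $e$. Rearranging gives $\Sigma\le3\Sigma'+8l$.
\end{proof}

\section{More than two classes}\label{app:multi}

Suppose now that there are $K$ classes, so that each $\pi_t$ is a probability vector, and that $\tilde\mu_y$ is based on $n$ labelled examples for each $y\in[K]$. Let $(\nu_i,r_i)$ be the family of Section~\ref{sec:forecast}. For a contrast $\nu_i$ with weights $w$, put $b_i:=\sum_tw_t\pi_t\in\mathbb R^K$. Write $\mathbf e_y$ for the $y$th coordinate vector.

\begin{prop}
There is an estimator such that, with probability at least $1-3\delta$, for all $y\in[K]$,
\[
\|\check\mu_y-\mu_y\|\le C_K\Biggl[\inf\Bigl\{\sum_i|c_i|r_i:\sum_ic_ib_i=\bar\pi-\mathbf e_y\Bigr\}+\sqrt{\frac{d+\log(1/\delta)}T}+\sqrt{\frac{\log(1/\delta)}n}\Biggr].
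\]
Here the infimum is over finite linear combinations, and $C_K$ depends only on $K$.
\end{prop}
\begin{proof}
We iterate the construction of Section~\ref{sec:line}. This is elimination with complete pivoting, a form of cross approximation \citep[cf.][]{goreinov1997}. Let $\Pi_0$ be the identity. At step $j\in[K-1]$, choose $i_j$ to maximise $\|\Pi_{j-1}\nu_i\|/r_i$, and stop if the maximum is at most $2\cdot8^{j-1}$. Otherwise let $\nu:=\Pi_{j-1}\nu_{i_j}$, choose $g_j$ with $|\nu(g_j)|=\|\nu\|$, and put
\[
\Pi_j\lambda:=\Pi_{j-1}\lambda-(\Pi_{j-1}\lambda)(g_j)\,\nu/\nu(g_j).
\]
Let $\Pi$ be the final map, and set $\check\mu_y:=\Pi P+\tilde\mu_y-\Pi\tilde\mu_y$. By induction,
\begin{equation}\label{eq:multinorms}
\|\Pi\lambda\|\le2^K\|\lambda\|,\qquad\|\lambda-\Pi\lambda\|\le2^K\max_j|\lambda(g_j)| .
\end{equation}

The proof of Proposition~\ref{prop:forecast} applies unchanged. It shows that, with probability at least $1-\delta$, we have $\|\nu_i-\sum_yb_{i,y}\mu_y\|\le r_i$ for all $i$. On this event we claim that, after step $j$, some linear space $\mathcal W_j$ of dimension at most $K-1-j$ contains a point within $8^jr_i$ of $\Pi_j\nu_i$ for every $i$. For $j=0$ we take the span of the differences $\mu_y-\mu_{y'}$.

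Suppose the claim holds for $j-1$, with points $\lambda_i$ and radii $s_i:=8^{j-1}r_i$. Since $\|\nu\|>2s_{i_j}$, we have $0<\|\lambda_{i_j}\|\le3|\lambda_{i_j}(g_j)|$. By the choice of $i_j$, the coefficient $h_i:=(\Pi_{j-1}\nu_i)(g_j)/\nu(g_j)$ satisfies $|h_i|s_{i_j}\le s_i$. Thus $\lambda_i-h_i\lambda_{i_j}$ is within $2s_i$ of $\Pi_j\nu_i$, which vanishes at $g_j$. Subtracting a further multiple of $\lambda_{i_j}$, of norm at most $6s_i$, gives a point of $\mathcal W_j:=\{\lambda\in\mathcal W_{j-1}:\lambda(g_j)=0\}$. This is a proper subspace of $\mathcal W_{j-1}$, so the claim holds for $j$.

Whether or not the procedure stops early, it follows that $\|\Pi\nu_i\|\le8^Kr_i$ for all $i$. Hence $\|\Pi\sum_yb_{i,y}\mu_y\|\le(8^K+2^K)r_i$. With $\mu_{\bar\pi}:=\sum_y\bar\pi_y\mu_y$, we have
\[
\check\mu_y-\mu_y=\Pi(\mu_{\bar\pi}-\mu_y)+\Pi(P-\mu_{\bar\pi})+(\mathrm{Id}-\Pi)(\tilde\mu_y-\mu_y).
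\]
The first term is bounded by linearity. For the other two we combine \eqref{eq:multinorms} with Lemma~\ref{lem:vc} and with Hoeffding's inequality respectively, noting that the $g_j$ depend only upon the stream.
\end{proof}

\end{document}
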